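# The stochastic maximum principle with Lipschitz coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the form of the Pontryagin maximum principle for Itô equations with controlled drift, when the drift, the diffusion and the costs are only Lipschitz in the state and the noise may degenerate. The direct analogue of Clarke's nonsmooth principle is false: we exhibit an optimal control that has no adjoint process on any extension of the probability space. We prove a replacement that holds for all Lipschitz data. In it, the martingale integrand of the adjoint process is the mean of a probability kernel whose variance is dominated by an orthogonal martingale. If the data are directionally differentiable along the optimal trajectory, then Clarke's principle does hold, on the original Brownian filtration and with limiting subdifferentials. A second example shows that, without this hypothesis, an extension of the probability space can be necessary even for additive noise.

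**Keywords.** Stochastic maximum principle, nonsmooth analysis, degenerate diffusions, backward stochastic differential inclusions.

**Mathematics Subject Classification.** 93E20, 49K45, 49J52, 60H10.

## 1 Introduction

### 1.1 The maximum principle without differentiability

Consider the problem of minimizing
$$J(u)=\mathbb E\Big[\int_0^T f(t,X_t,u_t)\,dt+g(X_T)\Big]$$
over adapted controls $u$ with values in a set $U$, subject to
$$dX_t=b(t,X_t,u_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=x_0. \tag{1.1}$$
The Hamiltonian is $H(t,x,u,p,q)=p\cdot b(t,x,u)+q:\sigma(t,x)+f(t,x,u)$. Let $(X^*,u^*)$ be optimal. When the data are continuously differentiable in $x$, the stochastic maximum principle [5, 14, 21] states that $u^*_t$ minimizes $H(t,X^*_t,\cdot\,,p_t,q_t)$, where $(p,q)$ solves a linear backward equation.

Equation (1.1) is well posed as soon as the coefficients are Lipschitz, and kinks are common in applications. For ordinary differential equations, Clarke [7] showed that the maximum principle survives at this level of regularity if derivatives are replaced by generalized gradients. The corresponding stochastic adjoint system is
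$$-dp_t\in\partial_xH(t,X^*_t,u^*_t,p_t,q_t)\,dt-q_t\,dW_t,\qquad p_T\in\partial g(X^*_T). \tag{1.2}$$
The question addressed here is whether (1.2) always has a solution for which $u^*$ minimizes the Hamiltonian.

### 1.2 Earlier work and main results

The closest result is due to Mezerdi [17], who treated a Lipschitz drift and a smooth diffusion coefficient. He obtained a weak adjoint process, defined on an extension of the probability space, by Ekeland's principle and stable convergence.

Lipschitz diffusion coefficients were considered by Bahlali, Mezerdi and Ouknine [4] under uniform ellipticity, where Krylov's estimate allows the use of almost everywhere derivatives. For degenerate noise, Bahlali, Djehiche and Mezerdi [3] use distributional derivatives and the Bouleau–Hirsch flow property; see also [2]. Their adjoint process is built along the flow issued from a randomized initial state, so it does not give the inclusion (1.2) along $X^*$. More recent work [6, 16] allows irregular drifts, and relies on the regularizing effect of additive noise.

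To our knowledge, it was not known whether (1.2) is a necessary condition for a Lipschitz diffusion coefficient, nor whether the extension in [17] can be avoided. We show that both answers are negative, and we identify what is true instead. The three notions of adjoint in the table are defined in Section 2.2.

| Regularity in $x$ | Always exists | Need not exist |
|---|---|---|
| Lipschitz data | dispersed adjoint (Theorem 3.1) | weak adjoint (Theorem 3.5) |
| Lipschitz data, $\sigma$ of class $C^1$ | weak adjoint ([17], Corollary 3.2) | strong adjoint (Theorem 3.6) |
| Lipschitz, directionally differentiable data | strong adjoint (Theorem 3.4) | |

None of the existence results requires ellipticity or convexity. As in the works above, the control does not enter $\sigma$. A controlled diffusion leads to second-order adjoint equations [18], which we do not consider.

### 1.3 Method of proof

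Clarke's argument regularizes the problem and uses the compactness of the approximate adjoint arcs. This compactness is lost in the stochastic setting. The approximate adjoint equations contain products $D\sigma^j q^j$ in which both factors converge only weakly, and the processes $p^j$ are not compact as functions of $\omega$ either.

We therefore first express optimality as a variational inequality that contains no derivative of the data. We pass to the limit there, and recover a selection of the subdifferential afterwards by duality. Sales and Smears [20, Theorem 3.1] use this device for Fokker–Planck inclusions, where the Hamiltonian is convex and the multiplier is nonnegative, so that a minimax argument applies. Here neither property is available.

Our substitute is Lemma 6.1, which produces a strongly convergent sequence of multipliers from a point of Fréchet differentiability of an auxiliary value function. This use of generic differentiability goes back to Asplund [1] and to Ekeland and Lebourg [10]. The closest multiplier rule known to us is that of Harder and Wachsmuth [12], who treat complementarity constraints in Lebesgue spaces through strongly exposed points. Weak limits of normals would not suffice, because of the convexification effect described in [15].

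For general Lipschitz data we follow the Ekeland and stable convergence scheme of [17], and in addition record the oscillations of $q^j$ in a Young measure. The resulting object is akin to the martingale measures of relaxed control theory [11].

Section 2 fixes the setting and Section 3 states the results. The variational inequality is derived in Section 4. Sections 5 and 6 prove the existence theorems, and Section 7 contains the counterexamples.

## 2 Notation and setting

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F_T,\mathbb P)$, with augmented natural filtration $(\mathcal F_t)_{t\le T}$. We write $L^s$ for the spaces of progressively measurable processes with respect to $dt\otimes\mathbb P$, and $\|X\|_{S^s}^s=\mathbb E\sup_t|X_t|^s$. The control set $U$ is a nonempty separable metric space, and every progressively measurable $U$-valued process is admissible. The state takes values in $\mathbb R^n$. The data may be random, and we suppress $\omega$.

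**Assumption 2.1.** For fixed $(x,u)$, the processes $b,\sigma,f$ are progressively measurable and $g$ is $\mathcal F_T$-measurable. The maps $b$ and $f$ are continuous in $u$. There is a constant $L$ such that $b,\sigma,f,g$ are $L$-Lipschitz in $x$ and bounded by $L$ at $x=0$.

This assumption is in force throughout, and $(X^*,u^*)$ is a fixed optimal pair. Constants $C$ depend only on $L,T,n,d,x_0$. Set
$$\Phi(t,x)=(\Phi^b,\Phi^\sigma,\Phi^f)(t,x)=\big(b(t,x,u_t^*),\ \sigma(t,x),\ f(t,x,u_t^*)\big)\in\mathbb R^m,$$
where $m=n+nd+1$. Superscripts $b,\sigma,f$ denote the corresponding blocks of other vectors and matrices. We put $H^*(t,x,p,q)=(p,q,1)\cdot\Phi(t,x)$.

### 2.1 Generalized derivatives

The symbol $\partial$ denotes Clarke's generalized gradient or Jacobian in $x$. It is upper semicontinuous with compact convex values. By [8, Theorem 2.6.6],
$$\partial H^*(t,x,p,q)=\{A^\top(p,q,1):A\in\partial\Phi(t,x)\}. \tag{2.1}$$

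A vector $v$ is a proximal normal to a closed set $S$ at $z$ if $z$ is a nearest point of $S$ to $z+\tau v$ for some $\tau>0$. The limiting normal cone $\mathcal N_S(z)$ is the closed cone of limits of proximal normals at points tending to $z$. The limiting subdifferential $\partial^L$ is contained in $\partial$. For a Lipschitz map $F$ and a vector $\pi$, by [19, Proposition 9.24],
$$r\in\partial^L(\pi\cdot F)(x)\iff(r,-\pi)\in\mathcal N_{\operatorname{gph}F}(x,F(x)). \tag{2.2}$$

### 2.2 Notions of adjoint process

An *extension* is a filtered probability space on a product $\Omega\times E$ that satisfies the usual conditions, has first marginal $\mathbb P$, and has a filtration containing $(\mathcal F_t)$ in which $W$ is a Brownian motion.

On an extension, consider a càdlàg adapted process $p$ with $\|p\|_{S^2}<\infty$, processes $q,r\in L^2$, and a square-integrable martingale $M$ with $M_0=0$ and $\langle M,W\rangle=0$. The conditions of interest are
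$$p_t=p_0-\int_0^tr_s\,ds+\int_0^tq_s\,dW_s+M_t,\qquad p_T\in\partial g(X_T^*), \tag{2.3}$$
$$r_t\in\partial H^*(t,X_t^*,p_t,q_t)\quad\text{a.e.}, \tag{2.4}$$
$$H(t,X_t^*,u_t^*,p_t,q_t)=\min_{u\in U}H(t,X_t^*,u,p_t,q_t)\quad\text{a.e.} \tag{2.5}$$

A *weak adjoint* is a solution of (2.3)–(2.5) on some extension. A *strong adjoint* is a solution on the original filtered space. In that case $M=0$ and $p$ is continuous.

A *dispersed adjoint* is a solution of (2.3) and (2.5) on some extension, together with a progressively measurable family of probability measures $\nu_t$ on $\mathbb R^{n\times d}\times\mathbb R^n$ with the following properties.

- **(D1)** Almost everywhere, $\nu_t$ has barycentre $(q_t,r_t)$ and is concentrated on $\{(Q,R):R\in\partial H^*(t,X_t^*,p_t,Q)\}$.
- **(D2)** For each $v\in\mathbb R^n$, the following process is nondecreasing:
$$\langle v\cdot M\rangle_t-\int_0^t\!\!\int|(Q-q_s)^\top v|^2\,\nu_s(dQ,dR)\,ds .$$

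Weak adjoints are the dispersed adjoints for which $\nu_t$ is a Dirac mass. For $C^1$ data, (D1) gives the classical linear backward equation, so all three notions reduce to the usual one.

We measure the violation of (2.5) by
$$\Gamma(p)=\mathbb E\int_0^T\sup_{u\in U}\big[H(t,X_t^*,u_t^*,p_t,0)-H(t,X_t^*,u,p_t,0)\big]\,dt\ \ge0 .$$
Since $\sigma$ does not depend on $u$, condition (2.5) is equivalent to $\Gamma(p)=0$.

## 3 Main results

### 3.1 General Lipschitz data

**Theorem 3.1.** *Under Assumption 2.1, the following hold.*

1. *For every $\kappa>0$, there is a solution of (2.3) and (2.4) on the original filtered space with $\Gamma(p)\le\kappa$.*
2. *There is a dispersed adjoint with $p$ bounded.*

The proof is given in Section 5. The dispersion is harmless when $\sigma$ is smooth, so we recover a principle of the type found in [17].

**Corollary 3.2.** *If in addition $\sigma(t,\cdot)$ is of class $C^1$, then a weak adjoint exists.*

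*Proof.* In this case $\partial H^*(t,X^*_t,p_t,Q)=\partial H^*(t,X^*_t,p_t,0)+D\sigma(t,X^*_t)^\top Q$. The first set on the right is compact, convex and independent of $Q$. Integrating the inclusion in (D1) gives (2.4). ∎

### 3.2 Strong adjoints

For $\varepsilon>0$, define the difference quotients
$$\Phi_\varepsilon(t,y)=\frac{\Phi(t,X_t^*+\varepsilon y)-\Phi(t,X_t^*)}{\varepsilon},\qquad g_\varepsilon(y)=\frac{g(X_T^*+\varepsilon y)-g(X_T^*)}{\varepsilon}.$$

**Assumption 3.3.** There is a deterministic sequence $\varepsilon_j\downarrow0$ such that $\Phi_{\varepsilon_j}(t,\cdot)$ converges pointwise on $\mathbb R^n$ for a.e. $(t,\omega)$, and $g_{\varepsilon_j}$ converges pointwise on $\mathbb R^n$ almost surely.

This holds whenever the data have one-sided directional derivatives along $X^*$. In particular, it holds for Lipschitz data that are piecewise $C^1$, semialgebraic, or componentwise differences of convex functions of $x$.

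**Theorem 3.4.** *Under Assumptions 2.1 and 3.3, there is a strong adjoint. Moreover, it can be chosen so that*
$$r_t\in\partial^LH^*(t,X_t^*,p_t,q_t)\ \text{ a.e.},\qquad p_T\in\partial^Lg(X_T^*)\ \text{ a.s.}$$

The proof is given in Section 6.

### 3.3 Sharpness

Both of the following examples have nonrandom data and a cube as control set. They are constructed in Section 7.

**Theorem 3.5.** *There is a problem satisfying Assumption 2.1, with $n=3$, $d=1$, drift independent of $x$ and convex terminal cost, that has an optimal control with no weak adjoint.*

**Theorem 3.6.** *There is a problem satisfying Assumption 2.1, with $n=4$, $d=1$ and $\sigma$ independent of $x$, that has an optimal control with no strong adjoint.*

*Remark 3.7.* An abnormal form of the principle would not restore its validity. If the multiplier of the cost is zero, then $p_T=0$ and $|r|\le C(|p|+|q|)$, which forces $p=0$.

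## 4 A variational inequality for optimal controls

We repeatedly use the standard stability estimate for Itô equations with Lipschitz coefficients. If a continuous adapted process $e$ is added to the right-hand side of the integral equation, then the solution $X$ changes to a process $X'$ with
$$\|X-X'\|_{S^2}\le C\|e\|_{S^2}. \tag{4.1}$$

For an admissible control $u$, let
$$\delta^u_t=(b,f)(t,X_t^*,u_t)-(b,f)(t,X_t^*,u_t^*).$$
Let $\Delta$ be the closed convex hull of these processes in $L^2$. Then $0\in\Delta$, and every $\delta=(\delta^b,\delta^f)\in\Delta$ satisfies $|\delta|\le C(1+|X^*|)$. Hence $\Delta$ is bounded in $L^4$. For $p\in L^2$,
$$\Gamma(p)=\sup_{\delta\in\Delta}\Big(-\mathbb E\int_0^T(p_t\cdot\delta_t^b+\delta_t^f)\,dt\Big). \tag{4.2}$$
The inequality "$\ge$" is clear. For the converse, let $u_t$ be the best among $u^*_t$ and the first $k$ points of a dense sequence in $U$, and let $k\to\infty$.

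For $\delta\in L^2$, let $X^\delta$ solve
$$dX^\delta=(\Phi^b(t,X^\delta)+\delta^b)\,dt+\Phi^\sigma(t,X^\delta)\,dW,\qquad X^\delta_0=x_0,$$
and set
$$I(\delta)=\mathbb E\Big[\int_0^T(\Phi^f(t,X^\delta_t)+\delta_t^f)\,dt+g(X_T^\delta)\Big].$$
By (4.1), $I$ is Lipschitz on $L^2$. Also $I(0)=J(u^*)$.

**Lemma 4.1.** *For all $\delta\in\Delta$ and $\varepsilon\in[0,1]$, we have $I(\varepsilon\delta)\ge I(0)-C\varepsilon^2$.*

*Proof.* By continuity, we may assume that $\delta=\sum_{i=1}^k\theta_i\delta^{u^i}$ is a finite convex combination. Put $u^0=u^*$, $w_0=1-\varepsilon$ and $w_i=\varepsilon\theta_i$. Let $\hat X$ and $\hat J$ be the state and the cost obtained by replacing $(b,f)$ with
$$(\hat b,\hat f)(t,x)=\sum_{i=0}^kw_i\,(b,f)(t,x,u^i_t).$$

We first show that $\hat J\ge J(u^*)$. Divide $[0,T]$ into $\ell$ equal intervals, and divide each of them into consecutive pieces of relative lengths $w_0,\dots,w_k$. Let $\chi_i^\ell$ be the indicator of the union of the $i$-th pieces. Let $\bar u^\ell$ be the control that equals $u^i$ where $\chi_i^\ell=1$. Since $\chi_i^\ell\to w_i$ weakly-$*$ in $L^\infty(0,T)$, the processes
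$$e_t^\ell=\sum_i\int_0^t(w_i-\chi_i^\ell)\,b(s,\hat X_s,u_s^i)\,ds$$
tend to zero uniformly in $t$ almost surely. By dominated convergence they tend to zero in $S^2$.

The process $\hat X$ solves (1.1) for the control $\bar u^\ell$ with the extra term $e^\ell$. By (4.1), the states of $\bar u^\ell$ converge to $\hat X$. The same weak convergence applied to $f$ gives $J(\bar u^\ell)\to\hat J$. Hence $\hat J\ge J(u^*)$.

Next, the Lipschitz bounds give
$$\big|(\hat b,\hat f)(t,x)-(\Phi^b,\Phi^f)(t,x)-\varepsilon\delta_t\big|\le C\varepsilon|x-X_t^*|.$$
Moreover $\|X^{\varepsilon\delta}-X^*\|_{S^2}\le C\varepsilon$. Another application of (4.1) yields $\|\hat X-X^{\varepsilon\delta}\|_{S^2}\le C\varepsilon^2$ and $|\hat J-I(\varepsilon\delta)|\le C\varepsilon^2$. ∎

## 5 Existence of dispersed adjoints

Let $A$ be a progressively measurable $m\times n$ matrix process and let $a$ be an $\mathcal F_T$-measurable vector, both bounded by $C$. The linear equation
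$$p_t=a+\int_t^TA_s^\top\pi_s\,ds-\int_t^Tq_s\,dW_s,\qquad\pi=(p,q,1), \tag{5.1}$$
has a unique square-integrable solution [21, Chapter 7]. Itô's formula for $|p|^2$ and Gronwall's lemma give
$$|p_t|^2+\mathbb E\Big[\int_t^T|q_s|^2ds\,\Big|\,\mathcal F_t\Big]\le C.$$
Consequently,
$$|p|\le C,\qquad\mathbb E\Big(\int_0^T|q_s|^2ds\Big)^2\le C. \tag{5.2}$$

Let $B$ be another bounded matrix process, and let $Y$ solve $dY=(B^bY+\delta^b)\,dt+B^\sigma Y\,dW$ with $Y_0=0$. Itô's formula for $p\cdot Y$ gives
$$\mathbb E\Big[a\cdot Y_T+\int_0^TB^fY\,dt\Big]=\mathbb E\int_0^T\big[p\cdot\delta^b+\pi\cdot(B-A)Y\big]\,dt. \tag{5.3}$$

### 5.1 Proof of Theorem 3.1(1)

*Step 1: a smooth problem.* Mollify $\Phi$ and $g$ in $x$ at radius $\varepsilon^2$. Denote the results by $\Phi^{(\varepsilon)}$ and $g^{(\varepsilon)}$, and the corresponding functional by $I^{(\varepsilon)}$. By (4.1), $|I^{(\varepsilon)}-I|\le C\varepsilon^2$.

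By Lemma 4.1, the functional $\Lambda(\delta)=\varepsilon^{-1}I^{(\varepsilon)}(\varepsilon\delta)$ satisfies $\Lambda\ge\Lambda(0)-C\varepsilon$ on $\Delta$. Ekeland's principle [9] gives $\delta_\varepsilon\in\Delta$ with
$$\|\delta_\varepsilon\|_{L^2}\le C\sqrt\varepsilon,\qquad\Lambda(\delta)\ge\Lambda(\delta_\varepsilon)-\sqrt\varepsilon\,\|\delta-\delta_\varepsilon\|_{L^2}\quad\forall\delta\in\Delta.$$

Let $X^{(\varepsilon)}$ be the state of the mollified equation with forcing $\varepsilon\delta_\varepsilon$. Let $(p^\varepsilon,q^\varepsilon)$ solve (5.1) with
$$A^\varepsilon_t=D\Phi^{(\varepsilon)}(t,X_t^{(\varepsilon)}),\qquad a^\varepsilon=Dg^{(\varepsilon)}(X_T^{(\varepsilon)}).$$
The mollified data are smooth in $x$. Hence, by (5.3) with $B=A^\varepsilon$, the derivative of $\Lambda$ at $\delta_\varepsilon$ in a direction $\delta$ equals $\mathbb E\int_0^T(p^\varepsilon\cdot\delta^b+\delta^f)\,dt$. Differentiating along segments in $\Delta$ and using (4.2), we obtain
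$$\Gamma(p^\varepsilon)\le C\sqrt\varepsilon .$$

*Step 2: correction of the coefficients.* Choose a sequence $\varepsilon\to0$, indexed by $j$, along which $X^{(\varepsilon)}\to X^*$ uniformly in $t$ almost surely. Define
$$K_t=\bigcap_k\overline{\operatorname{conv}}\{A_t^j:j\ge k\},\qquad K^g=\bigcap_k\overline{\operatorname{conv}}\{a^j:j\ge k\}.$$
These sets are nonempty, compact and convex. They depend measurably on $(t,\omega)$ and on $\omega$, respectively [19, Chapter 14].

Each $A_t^j$ is an average of Jacobians of $\Phi(t,\cdot)$ over a ball that shrinks to $X_t^*$. Upper semicontinuity therefore gives $K_t\subset\partial\Phi(t,X_t^*)$. Likewise $K^g\subset\partial g(X_T^*)$.

Let $\bar A^j_t$ and $\bar a^j$ be the projections of $A^j_t$ and $a^j$ onto $K_t$ and $K^g$. All cluster points of the two sequences lie in these sets. Hence $\bar A^j-A^j\to0$ and $\bar a^j-a^j\to0$ almost everywhere and boundedly.

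Let $(\bar p^j,\bar q^j)$ solve (5.1) with data $(\bar A^j,\bar a^j)$, and put $\bar r^j=(\bar A^j)^\top(\bar p^j,\bar q^j,1)$. By (2.1), this triple satisfies (2.3) and (2.4).

Fix $\delta\in\Delta$. Apply (5.3) with $B=\bar A^j$ to both $p^j$ and $\bar p^j$, and subtract:
$$\mathbb E\int_0^T(\bar p^j-p^j)\cdot\delta^b\,dt=\mathbb E\big[(\bar a^j-a^j)\cdot Y_T\big]+\mathbb E\int_0^T\pi^j\cdot(\bar A^j-A^j)Y\,dt .$$
Here $\|Y\|_{S^4}\le C$ and $\|\pi^j\|_{L^2}\le C$. By Hölder's inequality, the right-hand side tends to zero uniformly in $\delta\in\Delta$. By (4.2), $\Gamma(\bar p^j)\to0$. ∎

### 5.2 Proof of Theorem 3.1(2)

We use the triples just constructed and drop the bars. Set $N^j=\int_0^\cdot q^j\,dW$. By (5.2), the $p^j$ are uniformly bounded, the $N^j$ are bounded in $S^4$, and the $(q^j,r^j)$ are bounded in $L^2$.

Let $\mathbb T$ be the set of dyadic points $kT2^{-\ell}$ of $[0,T]$. For $t<T$, let $\tau_\ell(t)$ be the first point of level $\ell$ strictly after $t$. We have
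$$\mathbb E|p^j_{\tau_\ell(t)}-p^j_t|^2\le C\,\mathbb E\int_t^{\tau_\ell(t)}(|q^j|^2+|r^j|^2)\,ds,$$
and integration in $t$ gives
$$\mathbb E\int_0^T|p^j_{\tau_\ell(t)}-p^j_t|^2\,dt\le C2^{-\ell}. \tag{5.4}$$

*Step 1: a stable limit.* Let $\mathcal M$ be the space of measures in the variables $(t,P,Q,R)\in[0,T]\times\mathbb R^n\times\mathbb R^{n\times d}\times\mathbb R^n$ whose first marginal is Lebesgue measure. It is Polish for weak convergence. Let $\mu^j\in\mathcal M$ be the image of Lebesgue measure under $t\mapsto(t,p^j_t,q^j_t,r^j_t)$.

The variables $Z^j=\big((p^j_t,N^j_t)_{t\in\mathbb T},\mu^j\big)$ are tight in $E=(\mathbb R^{2n})^{\mathbb T}\times\mathcal M$. By the compactness theorem for stable convergence [13], there are a subsequence and a probability $\tilde{\mathbb P}$ on $\Omega\times E$, with first marginal $\mathbb P$, such that
$$\mathbb E\,\theta(\cdot,Z^j)\to\tilde{\mathbb E}\,\theta$$
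for every bounded measurable $\theta$ that is continuous in its second argument. Denote the coordinates on $E$ by $((p_t,N_t)_{t\in\mathbb T},\mu)$.

Because the time marginal is fixed, the map $\mu\mapsto\int\theta\,d\mu$ is continuous on $\mathcal M$ whenever $\theta$ is bounded, measurable in $t$ and continuous in $(P,Q,R)$. By truncation and the moment bounds, we may also pass to the limit in integrands of linear growth in $(P,Q,R)$. For nonnegative integrands we have lower semicontinuity.

*Step 2: martingale properties.* Let $\mathcal G_s$ be generated by $\mathcal F_s$, the variables $(p_t,N_t)$ with $t\in\mathbb T\cap[0,s]$, and the restriction of $\mu$ to $[0,s]$.

We test with bounded nonnegative functions that are $\mathcal F_s$-measurable in $\omega$ and depend continuously on finitely many of these variables and finitely many integrals $\int_{[0,s]}\theta\,d\mu$. Such functions are dense among the nonnegative square-integrable $\mathcal G_s$-measurable functions. Passing to the limit shows that, for times in $\mathbb T$ and the filtration $(\mathcal G_t)$:

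- the increments of $W$ are independent of the past;
- $N_t$ and $N_tW_t^\top-\int_{[0,t]}Q\,d\mu$ are martingales;
- $|v\cdot N_t|^2-\int_{[0,t]}|Q^\top v|^2\,d\mu$ is a submartingale for each $v\in\mathbb R^n$;
- $p_t=p_0-\int_{[0,t]}R\,d\mu+N_t$.

The third property uses the $S^4$ bound for the first term and lower semicontinuity for the second. From (5.4) we also obtain
$$\tilde{\mathbb E}\int|p_{\tau_\ell(t)}-P|^2\,d\mu\le C2^{-\ell}. \tag{5.5}$$

Pass to the usual augmentation of $(\mathcal G_t)$. On $[0,T)$, replace $p$ and $N$ by their right limits along $\mathbb T$, and keep their values at $T$. This gives an extension. The four properties persist at all times, with $N_t-N_0$ in place of $N_t$ in the last one. By (5.5) and Fatou's lemma, $P=p_t$ holds $\mu$-a.e.

*Step 3: identification.* Disintegrate the $(t,Q,R)$-marginal of $\mu$ as $dt\,\nu_t$. Since $\mu$ is adapted, $\nu$ can be chosen progressively measurable. Let $(q_t,r_t)$ be the barycentre of $\nu_t$, and put $M=N-N_0-\int q\,dW$.

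By Step 2, $\langle N,W\rangle=\int q\,dt$. Hence $\langle M,W\rangle=0$ and
$$\langle v\cdot N\rangle=\int|q^\top v|^2dt+\langle v\cdot M\rangle .$$
The process $\langle v\cdot N\rangle_t-\int_0^t\!\int|Q^\top v|^2d\nu_s\,ds$ is a predictable submartingale of finite variation, so it is nondecreasing. This is (D2).

Finally, apply lower semicontinuity to three nonnegative quantities: the integral of $\operatorname{dist}(R,K_t^\top(P,Q,1))$ against $\mu$, the distance $\operatorname{dist}(p_T,K^g)$, and the integral defining $\Gamma$. The expectations of the first two vanish for every $j$, and that of the third tends to zero. We obtain (D1), the terminal condition in (2.3), and (2.5). ∎

## 6 Existence of strong adjoints

### 6.1 A multiplier rule without compactness

Let $\Xi$ be a disjoint union of finitely many finite measure spaces. Let $\mathcal H$ be the Hilbert space of square-integrable vector-valued functions on $\Xi$, where the dimension of the values may differ between the pieces. Let $S(\xi)$ be closed sets that contain $0$ and depend measurably on $\xi\in\Xi$. Write $\mathcal S=\{z\in\mathcal H:z(\xi)\in S(\xi)\text{ a.e.}\}$.

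**Lemma 6.1.** *Let $\mathcal C\subset\mathcal H\times\mathbb R$ be a convex cone containing the origin. Suppose that, for some $C_*>0$,*
$$c+C_*\|z-z'\|\ge0\qquad\forall(z,c)\in\mathcal C,\ \forall z'\in\mathcal S. \tag{6.1}$$
*Then there is $\lambda\in\mathcal H$ with the following properties.*

1. *$\langle\lambda,z\rangle\le c$ for all $(z,c)\in\mathcal C$.*
2. *For a.e. $\xi$, the vector $-\lambda(\xi)$ is a limit of proximal normals to $S(\xi)$, taken at arbitrary points of $S(\xi)$.*

*Proof.* Define
$$h(z')=\inf_{(z,c)\in\mathcal C}\big(c+C_*\|z-z'\|\big).$$
By (6.1), $h\ge0$ on $\mathcal S$ and $h(0)=0$. The function $h$ is sublinear and $C_*$-Lipschitz. It is therefore the support function of a nonempty closed convex set $D$ contained in the ball of radius $C_*$. Every $\lambda\in D$ has property (1), since $\langle\lambda,z\rangle\le h(z)\le c$. We must find an element of $D$ with property (2).

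Let
$$h_1(z)=\max_{\lambda\in D}\big(\langle\lambda,z\rangle-\tfrac12\|\lambda\|^2\big)=\tfrac12\|z\|^2-\tfrac12\operatorname{dist}(z,D)^2 .$$
The gradient of $h_1$ is the projection $P_D$, which is $1$-Lipschitz. Hence
$$h_1(z+z')\le h_1(z)+\langle P_Dz,z'\rangle+\tfrac12\|z'\|^2. \tag{6.2}$$

Since $h_1\ge h-C_*^2/2$, the function
$$V(e)=\inf_{z\in\mathcal S}h_1(z+e)$$
is finite and Lipschitz on $\mathcal H$. Each map $e\mapsto\frac12\|e\|^2-h_1(z+e)$ is convex, so $\frac12\|e\|^2-V(e)$ is convex and continuous. By Asplund's theorem [1], a continuous convex function on a Hilbert space is Fréchet differentiable on a dense set. Fix a point $e$ at which $V$ is Fréchet differentiable, and let $\lambda=\nabla V(e)$.

Choose $z_k\in\mathcal S$ with $\kappa_k=h_1(z_k+e)-V(e)\to0$, and set $\lambda_k=P_D(z_k+e)$. For $s>0$ and any unit vector $\theta$, (6.2) gives
$$s\langle\lambda,\theta\rangle-o(s)\le V(e+s\theta)-V(e)\le\kappa_k+s\langle\lambda_k,\theta\rangle+\tfrac12s^2,$$
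where $o(s)$ is uniform in $\theta$. Thus
$$\|\lambda-\lambda_k\|\le\frac{\kappa_k}s+\frac s2+\frac{o(s)}s .$$
Letting $k\to\infty$ and then $s\to0$ shows that $\lambda_k\to\lambda$ in norm. In particular $\lambda\in D$.

Let $\tilde z_k(\xi)$ be a measurable choice of a nearest point of $S(\xi)$ to $z_k(\xi)-\frac12\lambda_k(\xi)$, which exists by [19, Chapter 14]. Comparison with $z_k(\xi)$ shows that $\tilde z_k\in\mathcal S$ and
$$\|\tilde z_k-z_k\|^2+\langle\lambda_k,\tilde z_k-z_k\rangle\le0 .$$
On the other hand, $h_1(\tilde z_k+e)\ge V(e)$. Together with (6.2), this gives
$$0\le\kappa_k+\langle\lambda_k,\tilde z_k-z_k\rangle+\tfrac12\|\tilde z_k-z_k\|^2\le\kappa_k-\tfrac12\|\tilde z_k-z_k\|^2 .$$
Therefore $v_k=2(z_k-\tilde z_k)-\lambda_k$ converges to $-\lambda$ in $\mathcal H$, and almost everywhere along a subsequence. By construction, $v_k(\xi)$ is a proximal normal to $S(\xi)$ at $\tilde z_k(\xi)$. ∎

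The next lemma relates the normals of a limit of difference quotients to those of the original map.

**Lemma 6.2.** *Let $F$ be a Lipschitz map between Euclidean spaces and let $\varepsilon_j\downarrow0$. Suppose that $F_j(y)=(F(x+\varepsilon_jy)-F(x))/\varepsilon_j$ converges pointwise to $F_\infty(y)$. Then every proximal normal to $\operatorname{gph}F_\infty$, at any point, belongs to $\mathcal N_{\operatorname{gph}F}(x,F(x))$.*

*Proof.* Let $v$ be a proximal normal at $z$. For small $\tau>0$, the point $z$ is the unique nearest point of $\operatorname{gph}F_\infty$ to $z+\tau v$. Let $z_j$ be a nearest point of $\operatorname{gph}F_j$ to $z+\tau v$. The convergence $F_j\to F_\infty$ is locally uniform, so $z_j\to z$.

The vector $(z+\tau v-z_j)/\tau$ is a proximal normal to $\operatorname{gph}F_j$ at $z_j$. By scaling, it is a proximal normal to $\operatorname{gph}F$ at $(x,F(x))+\varepsilon_jz_j$. These vectors converge to $v$, and these points converge to $(x,F(x))$. ∎

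### 6.2 Proof of Theorem 3.4

*Step 1: the limit inequality.* Let $\Psi$ and $\psi$ be the limits of $\Phi_{\varepsilon_j}$ and $g_{\varepsilon_j}$. They are $C$-Lipschitz in $y$ and vanish at $y=0$. Let $\Delta_+=\bigcup_{s\ge0}s\Delta$, which is a convex cone. For $\delta\in\Delta_+$, let $Y^\delta$ solve
$$dY=(\Psi^b(t,Y)+\delta^b)\,dt+\Psi^\sigma(t,Y)\,dW,\qquad Y_0=0 .$$

The process $(X^{\varepsilon_j\delta}-X^*)/\varepsilon_j$ solves the same equation with $\Phi_{\varepsilon_j}$ in place of $\Psi$. By dominated convergence, $\Phi_{\varepsilon_j}(\cdot,Y^\delta)\to\Psi(\cdot,Y^\delta)$ in $L^2$, and similarly for the terminal cost. By (4.1), the process converges to $Y^\delta$ in $S^2$. Lemma 4.1 now gives
$$\mathbb E\Big[\int_0^T(\Psi^f(t,Y_t^\delta)+\delta^f_t)\,dt+\psi(Y_T^\delta)\Big]=\lim_{j\to\infty}\frac{I(\varepsilon_j\delta)-I(0)}{\varepsilon_j}\ge0. \tag{6.3}$$

*Step 2: the multiplier.* Let $\Xi$ be the disjoint union of $[0,T]\times\Omega$, with the progressive $\sigma$-algebra, and $(\Omega,\mathcal F_T)$. Elements of $\mathcal H$ are written $z=(y,\rho,\eta,\gamma)$. Here $(y,\rho)$ is a process in $\mathbb R^n\times\mathbb R^m$, and $(\eta,\gamma)$ is a random variable in $\mathbb R^n\times\mathbb R$. Take $S(t,\omega)=\operatorname{gph}\Psi(t,\cdot)$ on the first piece and $S(\omega)=\operatorname{gph}\psi$ on the second.

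Let $\mathcal C$ consist of the pairs $(z,c)$ such that, for some $\delta\in\Delta_+$,
$$y_t=\int_0^t(\rho^b+\delta^b)\,ds+\int_0^t\rho^\sigma dW,\qquad\eta=y_T,\qquad c=\mathbb E\Big[\int_0^T(\rho^f+\delta^f)\,dt+\gamma\Big].$$
This is a convex cone. For such a pair, (4.1) gives $\|y-Y^\delta\|_{S^2}\le C\|\rho-\Psi(\cdot,y)\|_{L^2}$. By (6.3),
$$c\ge-C\big(\|\rho-\Psi(\cdot,y)\|_{L^2}+\|\gamma-\psi(\eta)\|_{L^2(\Omega)}\big).$$
Since $\Psi$ and $\psi$ are Lipschitz, (6.1) follows.

Write the multiplier provided by Lemma 6.1 as $\lambda=(-r,(p,q,\alpha),-a,\beta)$. Property (1) states that, on $\mathcal C$,
$$\mathbb E\int_0^T\big(-r\cdot y+p\cdot\rho^b+q:\rho^\sigma+\alpha\rho^f\big)\,dt+\mathbb E[-a\cdot y_T+\beta\gamma]\le\mathbb E\Big[\int_0^T(\rho^f+\delta^f)\,dt+\gamma\Big]. \tag{6.4}$$

*Step 3: identification.* The variables $\rho^f$ and $\gamma$ are unconstrained, so $\alpha=1$ and $\beta=1$. Let $(\tilde p,\tilde q)$ solve
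$$\tilde p_t=a+\int_t^Tr\,ds-\int_t^T\tilde q\,dW .$$
Take $\delta=0$ and both signs of $\rho$ in (6.4), and apply Itô's formula to $\tilde p\cdot y$. We find
$$\mathbb E\int_0^T(p\cdot\rho^b+q:\rho^\sigma)\,dt=\mathbb E\Big[\int_0^Tr\cdot y\,dt+a\cdot y_T\Big]=\mathbb E\int_0^T(\tilde p\cdot\rho^b+\tilde q:\rho^\sigma)\,dt .$$
Since $\rho^b$ and $\rho^\sigma$ are arbitrary, $(p,q)=(\tilde p,\tilde q)$ almost everywhere. We use the continuous version $\tilde p$ of $p$, so that $p_T=a$.

Next take $\delta\in\Delta$, $\rho^b=-\delta^b$ and $\rho^\sigma=0$, so that $y=0$. Then (6.4) becomes $\mathbb E\int_0^T(p\cdot\delta^b+\delta^f)\,dt\ge0$. By (4.2), condition (2.5) holds.

Finally, property (2) and Lemma 6.2 give
$$(r_t,-(p_t,q_t,1))\in\mathcal N_{\operatorname{gph}\Phi(t,\cdot)}\big(X_t^*,\Phi(t,X^*_t)\big),\qquad(a,-1)\in\mathcal N_{\operatorname{gph}g}\big(X_T^*,g(X^*_T)\big).$$
By (2.2), these are the two inclusions of the theorem. ∎

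## 7 Counterexamples

In both examples, one coefficient oscillates at a frequency that depends on the size of a state variable. An adjoint process would have to follow these oscillations at all scales at once, and the minimum condition prevents it from doing so.

### 7.1 Proof of Theorem 3.5

For $k\ge0$, let $\eta_k$ be the continuous function that vanishes outside $(2^{-k-1},2^{-k+1})$, equals $2^{-k}$ at $2^{-k}$, and is affine on the two intervals in between. Then $\sum_k\eta_k(y)=y$ on $(0,1]$, with at most two nonzero terms. Set
$$n_k=2^{k+3},\qquad\varphi(t,y)=\sum_{k\ge0}\eta_k(y)\cos(2\pi n_kt).$$
This function is $3$-Lipschitz in $y$ and vanishes for $y\le0$.

Take $T=2$, $U=[-1,1]^2$, $x_0=0$, and
$$dX^1=\mathbf 1_{[0,1)}u^1\,dt,\qquad dX^2=u^2\,dt,\qquad dX^3=\mathbf 1_{[1,2]}\big(X^2+\varphi(t,X^1)\big)\,dW,$$
$$J(u)=\mathbb E\big[\,|X^3_2|-\tfrac18X_2^1\,\big].$$

*The control $u^*=0$ is optimal.* It gives $X^*=0$ and $J(0)=0$. Let $u$ be any control, and write $y=X_1^1=X^1_2\in[-1,1]$. It suffices to prove that $\mathbb E[\,|X_2^3|\mid\mathcal F_1]\ge y/8$ on $\{y>0\}$.

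On this event, choose an $\mathcal F_1$-measurable index $k$ with $\eta_k(y)\ge y/2$. Then $y>2^{-k-1}$. Put
$$e_t=\cos(2\pi n_kt),\qquad B=\int_1^2e_t\,dW_t .$$
Given $\mathcal F_1$, the variable $B$ is centred Gaussian with variance $1/2$. Itô's formula gives
$$\sin B=\int_1^2e_t\,\mathbb E[\cos B\mid\mathcal F_t]\,dW_t .$$
By the Itô isometry,
$$\mathbb E[X_2^3\sin B\mid\mathcal F_1]=\mathbb E\Big[\cos B\int_1^2\big(\varphi(t,y)+X_t^2\big)e_t\,dt\ \Big|\ \mathcal F_1\Big].$$

Orthogonality of the cosines gives $\int_1^2\varphi(t,y)e_t\,dt=\eta_k(y)/2\ge y/4$. An integration by parts, whose boundary terms vanish, gives
$$\Big|\int_1^2X_t^2e_t\,dt\Big|\le\frac1{2\pi n_k}\le\frac y{8\pi}.$$
Since $\mathbb E[\cos B\mid\mathcal F_1]=e^{-1/4}$, we conclude that
$$\mathbb E[\,|X_2^3|\mid\mathcal F_1]\ge\Big(\frac{e^{-1/4}}4-\frac1{8\pi}\Big)y\ge\frac y8 .$$

*There is no weak adjoint.* Suppose that one exists. The Hamiltonian is
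$$H=\mathbf 1_{[0,1)}p^1u^1+p^2u^2+\mathbf 1_{[1,2]}q^3\big(x^2+\varphi(t,x^1)\big).$$
Condition (2.5) and right-continuity give $p^1=0$ on $[0,1)$ and $p^2=0$ on $[0,2)$. Condition (2.4) gives
$$r^2=\mathbf 1_{[1,2]}q^3,\qquad|r^1|\le3\cdot\mathbf 1_{[1,2]}|q^3|.$$

By (2.3), $\int_0^tr^2\,ds$ is a martingale on $[0,2)$. It is continuous and of finite variation, so it vanishes. Hence $q^3=0$ a.e. on $[1,2]$, and so $r^1=0$. Thus $p^1$ is a martingale with $p_0^1=0$ and $p_2^1=-1/8$, which is impossible. ∎

### 7.2 Proof of Theorem 3.6

Let $y_k=e^{-k^2}$ for $k\ge0$. For $k\ge1$, let $\chi_k$ be the continuous function that vanishes outside $(y_{k+1},y_{k-1})$, equals $1$ at $y_k$, and is affine in $\log y$ on the two intervals in between. Then
$$\sum_k\chi_k\le1,\qquad\sum_k\chi_k=1\ \text{ on }(0,y_1],\qquad|y\chi_k'(y)|\le\frac1{2k-1}.$$
Put $n_k=e^{2k^2/3}$ and $\xi_k(w)=\max\{-1,\min\{1,k\sin(n_kw)\}\}$. Define $\varphi=(\varphi^1,\varphi^2)$ by
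$$\varphi^i(w,y)=\sum_{k\equiv i\ (\mathrm{mod}\ 2)}y\,\chi_k(y)\,\xi_k(w).$$
For each $y$ and $i$, at most one term is nonzero. Since $\sup_kkn_ky_{k-1}<\infty$, the map $\varphi$ is Lipschitz. In the $\ell^1$ norm of $\mathbb R^2$, uniformly in $w$,
$$|\partial_y\varphi(w,y)|_1\le1+o(1)\qquad\text{as }y\to0. \tag{7.1}$$

Take $T=3$ and $U=[-1,1]^3$. The state $(y,w,z)\in\mathbb R\times\mathbb R\times\mathbb R^2$ starts from $0$ and solves
$$dy=\mathbf 1_{[0,1)}u^0\,dt,\qquad dw=\mathbf 1_{[1,2)}\,dW,\qquad dz=\mathbf 1_{[1,2)}(u^1,u^2)\,dt+\mathbf 1_{[2,3]}\varphi(w,y)\,dt .$$
The cost is $J(u)=\mathbb E[\,|z_T|_1-y_T+\vartheta(y_T)]$, where
$$\vartheta(y)=C_1\,y\,(1+\log(1/y))^{-1/2}\quad\text{on }(0,1].$$
The constant $C_1$ is chosen below. We extend $\vartheta$ by zero for $y\le0$ and by its tangent line for $y>1$. Then $\vartheta$ is Lipschitz and of class $C^1$, with $\vartheta'(0)=0$.

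*The control $u^*=0$ is optimal.* Its cost is zero. For an arbitrary control, write $y=y_T$, which is $\mathcal F_1$-measurable, and $w=w_T=W_2-W_1$. In this paragraph and the next, $C$ denotes an absolute constant.

The function $\xi_k$ is bounded by $1$, has period $2\pi/n_k$, and has mean zero. Its Fourier expansion gives
$$|\mathbb E[\xi_k(w)\mid\mathcal F_t]|\le Ce^{-n_k^2(2-t)/2}\qquad\text{for }t\in[1,2].$$
The law of $n_kw$ modulo $2\pi$ has a density bounded uniformly in $k$, so $\mathbb E\,\xi_k(w)^2\ge1-C/k$. If $\chi_k(y)>0$ and $k\equiv i$ modulo $2$, it follows that
$$\mathbb E[\,|z_T^i|\mid\mathcal F_1]\ge\mathbb E[z_T^i\,\xi_k(w)\mid\mathcal F_1]\ge y\chi_k(y)\Big(1-\frac Ck\Big)-\frac C{n_k^2}.$$
For such $k$ we have $y>e^{-(k+1)^2}$. Hence $n_k^{-2}\le Cy/k$ and $1/k\le C(1+\log(1/y))^{-1/2}$. Sum over $i$ when $y\le y_1$, and use $|z_T|_1\ge0$ when $y>y_1$. For $C_1$ large enough, this gives
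$$\mathbb E[\,|z_T|_1\mid\mathcal F_1]\ge y-\vartheta(y)\qquad\text{on }\{y>0\}.$$
The same inequality is trivial on $\{y\le0\}$. Thus $J(u)\ge0$.

*There is no strong adjoint.* Suppose that $p=(p^y,p^w,p^z)$ is one. The Hamiltonian does not depend on $z$. Hence $p^z$ is a continuous martingale with terminal value in $[-1,1]^2$, and $|p^z|_\infty\le1$.

Condition (2.5) and continuity give $p^y=0$ on $[0,1]$ and $p^z=0$ on $[1,2]$. Since $p^z$ is continuous and vanishes at time $2$, we have $\mathbb E\int_2^3|p_t^z|_\infty\,dt<1$. By (2.4) and (7.1), $|r^y|\le\mathbf 1_{[2,3]}|p^z|_\infty$. As $p^y_T=-1$,
$$0=p_0^y=-1+\mathbb E\int_2^3r_t^y\,dt<0,$$
which is a contradiction. ∎

## Conclusion

For Lipschitz data, Clarke's adjoint inclusion can always be solved with an arbitrarily small violation of the minimum condition, but it cannot always be solved with no violation. Directional differentiability along the optimal trajectory is enough for an exact solution on the Brownian filtration. Without it, a nonsmooth drift can force an extension of the probability space, and a nonsmooth diffusion can force dispersion of the martingale integrand. Theorem 3.1 shows that no further relaxation is needed. Controlled diffusion coefficients and state constraints are not covered here.
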